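\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cant}{2^{\N}}
\newcommand{\Baire}{\N^{\N}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\ATR}{\mathsf{ATR}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\WWKL}{\mathsf{WWKL}}
\newcommand{\BES}{\mathsf{BES}}
\newcommand{\FIN}{\mathsf{FIN}}
\newcommand{\Hs}{\mathcal{H}^s}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rest}{\mathord{\upharpoonright}}
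\newcommand{\step}[1]{\medskip\noindent\textit{Step #1:}}
\DeclareMathOperator{\diam}{diam}

\title[The Strength of Besicovitch's Theorem]{The Exact Strength of Besicovitch's Theorem in Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gruner and Reimann proved Besicovitch's Theorem on subsets of finite Hausdorff measure in $\ACA_0$ for Cantor space. They left open whether $\ACA_0$ is necessary, and how complex the theorem is in other compact metric spaces. We settle both questions. The theorem is provable in $\ACA_0$ for every compact metric space, and one Turing jump computes a subset of any prescribed finite measure. Conversely, the Cantor space case implies $\ACA_0$ over $\RCA_0$ for each exponent $0<s\le 1$, and the jump cannot be avoided. We also show that the full theorem of Besicovitch, Davies and Howroyd, for analytic subsets of complete separable metric spaces, is equivalent to $\ATR_0$ over $\ACA_0$.
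\end{abstract}

\maketitle

\section{Introduction}

Hausdorff measure is in general not $\sigma$-finite, and many arguments in geometric measure theory begin by passing to a subset on which it is finite and positive. Besicovitch~\cite{Bes} showed that such a subset exists inside every closed set of infinite measure in Euclidean space. Davies~\cite{Dav52} extended this to analytic sets, and Howroyd~\cite{How} to analytic subsets of arbitrary complete separable metric spaces. This paper determines the set existence axioms that these theorems require.

The question was taken up by Gruner and Reimann~\cite{GR}. Using Baire category in a space of trees, they proved that $\ACA_0$ suffices for closed subsets of Cantor space, and that the subset can be computed from one jump of the given tree. Their lower bound is $\WWKL_0$, or $\WKL_0$ if the subset of an arbitrary tree has to be given by a pruned tree. They ask whether the theorem is equivalent to $\ACA_0$ or perhaps provable in $\WKL_0$. They also pose the problem of finding a good upper bound for arbitrary compact metric spaces, where there is no system of cylinders that computes the measure. Our first result solves the latter problem with no loss in complexity.

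\begin{theorem*}
The following is provable in $\ACA_0$. If $F$ is a closed subset of a compact metric space, $s>0$, and $c$ is a real number with $0<c\le\Hs(F)$, then there is a closed $E\subseteq F$ with $\Hs(E)=c$. Moreover, a code for $E$ is computable from one Turing jump of the data.
\end{theorem*}

The second result shows that both bounds are optimal, for every exponent at which Cantor space has positive measure.

\begin{theorem*}
For each $0<s\le 1$, Besicovitch's Theorem for $\Hs$ on $\Cant$ is equivalent to $\ACA_0$ over $\RCA_0$. For each computable $0<s<1$ there is a computable pruned tree $T$ with $\Hs([T])=\infty$ such that every code for a closed subset of $[T]$ of positive finite measure computes $\emptyset'$.
\end{theorem*}

These are Theorems~\ref{thm:compact} and~\ref{thm:equiv} and Corollary~\ref{cor:degree}. In particular, the theorem is not provable in $\WKL_0$. The case $s=1$ also classifies, for Lebesgue measure, the four regularity principles of~\cite[\S4.1]{GR}. It is close to a theorem of Franklin, Stephan and Yu~\cite{FSY}, by which an oracle computes $\emptyset'$ exactly when all reals that are Schnorr random relative to it are Martin-L\"of random.

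\medskip
Without compactness the problem is harder. Kjos-Hanssen and Reimann~\cite{KR} showed that Kleene's $\mathcal O$ computes a closed subset of positive measure inside any $\Sigma^1_1$ subset of Cantor space of positive measure, and that hyperarithmetic oracles can fail even for $\Pi^0_2$ sets. We identify the corresponding axiom system in Theorems~\ref{thm:analytic} and~\ref{thm:atr-rev}.

\begin{theorem*}
Over $\ACA_0$, the following statement is equivalent to $\ATR_0$. If $A$ is an analytic subset of a complete separable metric space, $s>0$, and $0<c<\Hs(A)$, then there is a compact $E\subseteq A$ with $\Hs(E)=c$. For the reversal it suffices to consider a single exponent $0<s<1$, and either $G_\delta$ subsets of $\Cant$ or closed subsets of $\Baire$.
\end{theorem*}

The closest earlier result here is due to Aguilera, Kouptchinsky and Yokoyama~\cite{AKY}. They proved that Lebesgue regularity of analytic sets is equivalent to $\Sigma^1_1$ induction over $\ATR_0$. Their principle asks for a cover and a compact subset of nearly equal measure, so it has to locate the measure of $A$. In our statement the threshold $c$ is given, and no additional induction is needed.

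\medskip
The proof for compact spaces borrows two ideas. From Howroyd~\cite{How} (see also~\cite[Chapter~8]{Mat}) we take the use of Frostman measures, which are perturbed while finitely many large-scale constraints are held fixed. From~\cite{GR} we take the idea of treating the sufficiently large subsets of $F$ as a $\Pi^0_1$ class. The new observation is that a closed set which is \emph{minimal} among those carrying a Frostman measure of mass $c$ has Hausdorff measure exactly $c$. Such a set is found by one greedy pass through the basic open sets, which replaces both the Baire category argument and Howroyd's extreme point argument. For analytic sets, the main work is an arithmetical version of the increasing sets lemma of Davies~\cite{Dav70}, which can be iterated along a well-ordering.

\subsection*{Formalization}
None of the results is restricted to $\omega$-models. Over $\RCA_0$ we work only in Cantor space, with the definition of Hausdorff measure for trees from~\cite{GR}. General metric spaces are considered only in $\ACA_0$ and above.

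\section{Background and Preliminaries}

\subsection{Subsystems of Second Order Arithmetic}

Our reference is~\cite{Sim}. In $\ACA_0$ we freely use K\"onig's Lemma, the Heine--Borel Theorem, arithmetical transfinite induction, and the Bolzano--Weierstrass Theorem for countable products of compact intervals. In the last of these, the convergent subsequence is arithmetically definable from the given sequence. We also need three specific facts.
\begin{enumerate}[(F1)]
\item Over $\RCA_0$, $\ACA_0$ is equivalent to the existence of the range of every injection $\N\to\N$ \cite[\S III.1]{Sim}.
\item In $\WKL_0$, nonemptiness of a closed subset of a compact metric space is a $\Pi^0_1$ property of the codes \cite[\S IV.1]{Sim}.
\item Over $\RCA_0$, $\ATR_0$ is equivalent to the following: if each of the trees $T_n\subseteq\N^{<\N}$ has at most one path, then $\{n: T_n\text{ has a path}\}$ exists \cite[Theorem V.5.2]{Sim}.
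\end{enumerate}
We write $[T]$ for the set of paths through a tree $T$, and $[\sigma]$ for the cylinder of a string $\sigma$. Inequalities between strings or functions are meant pointwise.

\subsection{Compact and Analytic Sets}

A complete separable metric space $(X,d)$ is coded by a countable dense set of \emph{special points} and their distances. A \emph{basic ball} $B(a,q)$ has a special center and a rational radius. A closed set is coded by an enumeration of basic balls whose union is its complement. The code of a compact metric space also includes a finite $\eps$-net for each rational $\eps>0$.

A \emph{name} is a sequence $p$ of special points with $d(p_k,p_{k+1})\le 2\cdot4^{-k}$ for all $k$. Its limit $\pi(p)$ satisfies
\[
d(p_k,\pi(p))<3\cdot 4^{-k}.
\]

\begin{definition}
A \emph{compact set} is a set $\pi([T])$, where the paths through the tree $T$ are names and lie in a given product $\prod_k D_k$ of finite sets of special points.

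An \emph{analytic set} is given by a tree $T$ of sequences of pairs (special point, natural number) whose first coordinates satisfy the inequalities for a name. It consists of the points $x_y=\pi(p)$ with $y=(p,w)\in[T]$.
\end{definition}

By the Kleene normal form theorem, every $\Sigma^1_1$-definable subset of $X$ is analytic in this sense, provably in $\ACA_0$. The next lemma relates compact sets to closed sets. It applies to every closed subset of a compact metric space.

\begin{lemma}[$\ACA_0$]\label{lem:codes}
Let $F$ be closed, and let $D_k$ be finite sets of special points such that each point of $F$ is at distance less than $4^{-k}$ from $D_k$. Then $F$ is a compact set, with a tree uniformly computable from these data. Conversely, a tree for a compact set uniformly computes a code for it as a closed set.
\end{lemma}

\begin{proof}
The condition that $p\in\prod_kD_k$ is a name with $\pi(p)\in F$ is $\Pi^0_1$, so it defines the paths through a computable tree. Each $x\in F$ has such a name: choose $p_k\in D_k$ with $d(x,p_k)<4^{-k}$. Conversely, given $T$, enumerate $B(a,q)$ if for some $j\le k$ every $\sigma\in T$ of length $k+1$ satisfies $d(a,\sigma(j))>q+3\cdot4^{-j}$. These balls miss $\pi([T])$, and by K\"onig's Lemma they cover its complement.
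\end{proof}

\subsection{Hausdorff Measure}\label{ssec:H}

Fix $s>0$. A \emph{patch} $U=(S,q)$ consists of a bounded set $S$ of special points and a real $q>0$. We identify it with the open set $\bigcup_{a\in S}B(a,q)$. Its \emph{size} is $r(U)=\diam S+2q$, or $0$ if $S$ is empty. The patch is \emph{finite} if $S$ is finite and $q$ is rational.

A countable family of patches has \emph{weight} $\sum_U r(U)^s$ and \emph{mesh} $\sup_U r(U)$. A \emph{$\delta$-cover} is a cover of mesh at most $\delta$. We write $\Hs(A)\le b$ if for all $\delta,\eps>0$ the set $A$ has a $\delta$-cover of weight less than $b+\eps$. The negation is written $\Hs(A)>b$. A patch has diameter at most its size, and every bounded set $Y$ lies in a patch of size arbitrarily close to $\diam Y$. So this is the usual Hausdorff measure. In $\Cant$ and $\Baire$, where $\diam[\sigma]=2^{-|\sigma|}$, every patch lies in a cylinder whose diameter is at most the size of the patch, so one may use cylinders instead.

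By Heine--Borel, any cover of a compact set $K$ can be shrunk to a finite cover by finite patches. Whether such a finite family covers $K$ is arithmetical. Hence $\Hs(K)\in[0,\infty]$ exists in $\ACA_0$ and is arithmetically definable.

\begin{lemma}[$\ACA_0$]\label{lem:compact-union}
Let $K_0\subseteq K_1\subseteq\cdots$ be compact sets with $\Hs(K_j)\le b$, and let $\delta,\eps>0$. Then $\bigcup_jK_j$ has a $\delta$-cover of weight at most $b+\eps$, defined from the data by a fixed arithmetical formula.
\end{lemma}

\begin{proof}
Let $\lambda=\sup_j\Hs(K_j)$. Passing to a subsequence, assume that $\Hs(K_j)>\lambda-\eps2^{-j-2}$. Let $\cV_0$ be the least finite $\delta$-cover of $K_0$ by finite patches of weight less than $\lambda+\eps/2$. Suppose that $\cV_0,\dots,\cV_j$ together cover $K_j$, and let $K$ be the part of $K_{j+1}$ that they do not cover. It is compact and at positive distance from $K_j$. No member of a sufficiently fine cover meets both sets, so
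\[
\Hs(K)\le\Hs(K_{j+1})-\Hs(K_j)<\eps2^{-j-2}.
\]
Let $\cV_{j+1}$ be the least finite $\delta$-cover of $K$ by finite patches of weight less than $\eps2^{-j-2}$. This is a recursion on numbers with an arithmetical step, and $\bigcup_j\cV_j$ is the required cover.
\end{proof}

Over $\RCA_0$ we follow~\cite[\S2.4]{GR}. For a binary tree $T$, let $T_L$ be its set of strings of length $L$. For $n\le L$, let $h_{n,L}(T)$ be the least weight $w(V)=\sum_{\sigma\in V}2^{-s|\sigma|}$ of a set $V$ of strings, with lengths in $[n,L]$, that contains an initial segment of each member of $T_L$. Then $\Hs(T)$ stands for $\lim_n\lim_L h_{n,L}(T)$. These limits need not exist, so inequalities are read directly. In particular,
\begin{align*}
\Hs(T)>0&\iff\exists n\,\exists\gamma>0\,\forall L\ge n\ \ h_{n,L}(T)\ge\gamma,\\
\Hs(T)<\infty&\iff\exists M\,\forall n\,\exists L\ge n\ \ h_{n,L}(T)<M.
\end{align*}
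In $\ACA_0$ we have $\Hs(T)=\Hs([T])$, by K\"onig's Lemma.

\section{Frostman Measures}

Throughout this section we work in $\ACA_0$. We fix a compact set $F=\pi(P)$, where $P=[T]\subseteq\prod_kD_k$. The letter $Q$ denotes a closed subset of $P$, given by a subtree of $T$, and we write $H(Q)=\Hs(\pi(Q))$.

\subsection{Cells}

We first replace patches by a family of clopen sets that is finite at each scale and whose relative error tends to zero with the scale.

\begin{definition}
A \emph{cell} of \emph{rank} $k$ is given by a nonempty $S\subseteq D_k$ with $\diam S<2^{2-k}$. We identify it with $C=\{p\in P:p_k\in S\}$. Its \emph{size} is
\[
r(C)=\max\{\diam S,2^{-k}\}+6\cdot4^{-k}\le 10\cdot2^{-k}.
\]
For $t\ge0$, let $C^t$ be the patch $(S,3\cdot4^{-k}+t)$.
\end{definition}

\begin{lemma}\label{lem:cells}
\begin{enumerate}[(i)]
\item The patch $C^t$ has size at most $r(C)+2t$. It contains $\pi(C)$, and it contains $\pi(C')$ for every cell $C'$ that meets $C$ and has $r(C')\le t$.
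\item Every finite family of cells has a pairwise disjoint subfamily $\cD$ such that the $\pi$-image of the union of the family is covered by patches of sizes at most $3r(C)$, one for each $C\in\cD$.
\item If $U$ is a patch of size $r\in[2^{-k},2^{1-k})$ with $k\ge2$, then $P\cap\pi^{-1}(U)$ is empty or lies in a cell of rank $k$ and size at most $(1+12\cdot2^{-k})r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $d(p_k,\pi(p))<3\cdot4^{-k}$, which also gives $\diam\pi(C')\le r(C')$. For (ii), go through the cells in order of decreasing size and keep each one that is disjoint from those already kept. By (i), the patches $C^{r(C)}$ for the kept cells $C$ form the required cover. For (iii), let $U=(S,q)$, and let $S'$ consist of the points of $D_k$ at distance less than $q+3\cdot4^{-k}$ from $S$. Then $\diam S'\le r+6\cdot4^{-k}<2^{2-k}$. If $S'$ is nonempty, its cell has size at most $r+12\cdot4^{-k}$. Finally, $\pi(p)\in U$ implies $p_k\in S'$.
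\end{proof}

A \emph{measure} on $P$ is a nonnegative real function $\mu$ on the strings of $\prod_kD_k$ that vanishes off $T$ and whose value at each string is the sum of its values at the immediate successors. Its \emph{mass} $\|\mu\|$ is its value at the empty string. It is \emph{carried by} $Q$ if it vanishes off the tree of $Q$. By K\"onig's Lemma, it then vanishes on every clopen set that misses $Q$. We only ever evaluate measures on clopen sets, or restrict them to clopen sets.

\begin{definition}
A measure $\mu$ is \emph{$n$-Frostman} if $\mu(C)\le r(C)^s$ for every cell $C$ of rank at least $n$.
\end{definition}

The $n$-Frostman measures of mass $c$ carried by $Q$ form a closed subset of a countable power of $[0,c]$. Being a cell is a $\Sigma^0_1$ condition, so this closed set has a code computable from the data. By (F2),
\begin{equation}\label{eq:pi01}
\text{``$Q$ carries an $n$-Frostman measure of mass $c$'' is $\Pi^0_1$.}
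\end{equation}

\begin{lemma}\label{lem:mass}
If $Q$ carries an $n$-Frostman measure $\mu$, then $H(Q)\ge\|\mu\|$.
\end{lemma}

\begin{proof}
Let $m\ge\max\{n,2\}$. By Lemma~\ref{lem:cells}(iii), a finite $2^{-m}$-cover of $\pi(Q)$ of weight $w$ yields a cover of $Q$ by cells of rank at least $m$ with $\sum r(C)^s\le(1+12\cdot2^{-m})^sw$. This sum is at least $\|\mu\|$. Now let $m\to\infty$.
\end{proof}

\subsection{Frostman's Lemma with the Exact Constant}

We prove the converse of Lemma~\ref{lem:mass}, first with the loss of a constant factor.

\begin{lemma}\label{lem:weak}
If $H(Q)>3^sb$ with $b>0$, then for all sufficiently large $n$ the set $Q$ carries an $n$-Frostman measure of mass $b$.
\end{lemma}

\begin{proof}
Choose $\delta$ such that every $\delta$-cover of $\pi(Q)$ has weight greater than $3^sb$, and let $30\cdot2^{-n}\le\delta$. Given $L\ge n$, pick a point of $Q$ in each cylinder of length $L+1$ that meets $Q$. Go through these points in turn, and put on each the largest mass consistent with $\mu_L(C)\le r(C)^s$ for all cells of rank in $[n,L]$. This mass is finite, since each point lies in a cell of rank $L$.

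At the end each chosen point, and hence each point of $Q$, lies in a cell of rank in $[n,L]$ with $\mu_L(C)=r(C)^s$. Applying Lemma~\ref{lem:cells}(ii) to these cells gives a $\delta$-cover of $\pi(Q)$ of weight at most $3^s\|\mu_L\|$. Thus $\|\mu_L\|>b$. Scale each $\mu_L$ down to mass $b$, and take a limit point as $L\to\infty$.
\end{proof}

Given a measure $\mu$ and $0<\theta<1$, call a cell \emph{heavy} if $\mu(C)>\theta r(C)^s$. Let $Q_m$ be the closed set of points of $Q$ that lie in no heavy cell of rank at least $m$. The definition is made so that, if $k\ge m$,
\begin{equation}\label{eq:add}
\begin{gathered}
\mu,\nu\text{ are $k$-Frostman and $\nu$ is carried by }Q_m\\
\Longrightarrow\quad\mu+(1-\theta)\nu\text{ is $k$-Frostman.}
\end{gathered}
\end{equation}
Indeed, $\nu$ vanishes on the heavy cells of rank at least $k$, and the other cells have enough room. The next lemma is a form of the Vitali covering theorem.

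\begin{lemma}\label{lem:vitali}
If $H(Q_m)\le\beta$ for all $m$, then $H(Q)\le\|\mu\|/\theta+\beta$.
\end{lemma}

\begin{proof}
Fix $\delta,\eta>0$ and $n$ with $30\cdot2^{-n}\le\delta$. Every finite disjoint family of heavy cells of rank at least $n$ satisfies $\sum r(C)^s\le\|\mu\|/\theta$. Choose such a family $\cD$ for which this sum is within $\eta$ of its supremum. Choose $t>0$ so small that the patches $C^t$, for $C\in\cD$, have mesh at most $\delta$ and weight at most $\|\mu\|/\theta+\eta$. Then choose $m\ge n$ with $10\cdot2^{-m}\le t$.

Take a finite $\delta$-cover of $\pi(Q_m)$ of weight less than $\beta+\eta$. The points of $Q$ whose images it misses form a closed set disjoint from $Q_m$. They are therefore covered by finitely many heavy cells of rank at least $m$. If one of these cells meets some $C\in\cD$, its image lies in $C^t$. To the remaining ones apply Lemma~\ref{lem:cells}(ii), obtaining a disjoint subfamily $\cD'$. The family $\cD\cup\cD'$ is disjoint, so $\sum_{C\in\cD'}r(C)^s\le\eta$ by the choice of $\cD$. Altogether we have a $\delta$-cover of $\pi(Q)$ of weight at most $\|\mu\|/\theta+\beta+(2+3^s)\eta$.
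\end{proof}

Classically, the following proposition is the dual form of the equality between weighted and ordinary Hausdorff measure; see~\cite{EH} for that result and its history.

\begin{proposition}\label{prop:frostman}
If $H(Q)>c>0$, then for some $n$ the set $Q$ carries an $n$-Frostman measure of mass $c$.
\end{proposition}

\begin{proof}
Suppose not. Let $\lambda\le c$ be the supremum of the masses of the measures carried by $Q$ that are $n$-Frostman for some $n$. It exists by~\eqref{eq:pi01}. Fix $0<\theta<1$ and $\eta>0$, and take such a measure $\mu$ with $\|\mu\|>\lambda-\eta$. By~\eqref{eq:add}, any measure carried by $Q_m$ that is $k$-Frostman for some $k$ has mass at most $\eta/(1-\theta)$. So $H(Q_m)\le3^s\eta/(1-\theta)$ for all $m$, by Lemma~\ref{lem:weak}. Lemma~\ref{lem:vitali} now gives
\[
H(Q)\le\frac{\lambda}{\theta}+\frac{3^s\eta}{1-\theta}.
\]
Letting $\eta\to0$ and then $\theta\to1$, we obtain $H(Q)\le c$, a contradiction.
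\end{proof}

\section{Besicovitch's Theorem for Compact Sets}

\subsection{Minimal Sets}

We keep the notation of the previous section. For fixed $n$ and $c>0$, call $Q$ \emph{large} if it carries an $n$-Frostman measure of mass $c$. Call a large set $Q$ \emph{minimal} if $Q\setminus[\tau]$ is not large for any cylinder $[\tau]$ that meets $Q$.

\begin{lemma}[$\ACA_0$]\label{lem:minimal}
If $Q$ is minimal, then $H(Q)=c$.
\end{lemma}

\begin{proof}
Let $\mu$ witness that $Q$ is large. Lemma~\ref{lem:mass} gives $H(Q)\ge c$. By Lemma~\ref{lem:vitali}, it suffices to prove that $H(Q_m)=0$ for all $0<\theta<1$ and all $m$.

Suppose that $H(Q_m)>0$. By Lemma~\ref{lem:weak}, $Q_m$ carries a nonzero $k$-Frostman measure $\nu$ for some $k\ge\max\{m,n\}$. Choose a string $\sigma$ of length $k$ with $\nu(\sigma)>0$, and a point $p\in Q\cap[\sigma]$. The set $P\cap[p\rest(j+1)]$ lies in a cell of rank $j$, so its measure under both $\mu$ and $\nu$ tends to $0$ as $j\to\infty$. Hence some initial segment $\tau\supseteq\sigma$ of $p$ satisfies
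\[
\nu([\sigma]\setminus[\tau])>0\qquad\text{and}\qquad t:=\frac{\mu(\tau)}{\nu([\sigma]\setminus[\tau])}\le1-\theta.
\]
We move the mass of $[\tau]$ elsewhere in $[\sigma]$, by setting
\[
\mu'=\mu|_{P\setminus[\tau]}+t\,\nu|_{[\sigma]\setminus[\tau]}.
\]
The measures $\mu'$ and $\mu$ agree on all strings of length $k$. So $\mu'$ has mass $c$ and agrees with $\mu$ on all cells of rank less than $k$. Since $\mu'\le\mu+(1-\theta)\nu$, it is also $k$-Frostman by~\eqref{eq:add}. Thus $\mu'$ is $n$-Frostman. It is carried by $Q\setminus[\tau]$, which contradicts minimality.
\end{proof}

\begin{theorem}\label{thm:compact}
The following is provable in $\ACA_0$. Let $F$ be a compact set in a complete separable metric space $X$, let $s>0$, and let $c$ be a real number with $0<c\le\Hs(F)$. Then there is a compact $E\subseteq F$ with $\Hs(E)=c$. If $Z$ computes $s$, $c$ and the codes of $X$ and $F$, then $Z'$ computes a code for such a set $E$.
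\end{theorem}

\begin{proof}
If $\Hs(F)=c$, take $E=F$. Otherwise, Proposition~\ref{prop:frostman} gives an $n$ for which $P$ is large. List the strings as $\tau_0,\tau_1,\dots$, put $Q^0=P$, and let
\[
Q^{i+1}=\begin{cases}Q^i\setminus[\tau_i]&\text{if this set is large,}\\ Q^i&\text{otherwise.}\end{cases}
\]
Each $Q^i$ is $P$ with finitely many cylinders removed. By~\eqref{eq:pi01}, each decision is a $\Pi^0_1(Z)$ question. So the set of removed strings is computable from $Z'$, and so is a tree for $Q=\bigcap_iQ^i$.

The measures witnessing that $Q^i$ is large form a decreasing sequence of nonempty closed subsets of a compact space. Hence $Q$ is large. If $Q\setminus[\tau_i]$ is large, then so is $Q^i\setminus[\tau_i]$, and therefore $[\tau_i]$ was removed. So $Q$ is minimal, and $E=\pi(Q)$ has measure $c$ by Lemma~\ref{lem:minimal}.
\end{proof}

By Lemma~\ref{lem:codes}, this proves the first theorem of the introduction. When $c<\Hs(F)$ the computation is uniform, since $Z'$ can search for $n$. The theorem also holds, with one jump, for closed sets $F\subseteq\R^D$ and closed subsets $E$. Indeed, if $\Hs(F)>c$, then Lemma~\ref{lem:compact-union} gives an $N$ with $\Hs(F\cap[-N,N]^D)>c$.

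\subsection{Reversals}

We now work in Cantor space over $\RCA_0$. As in~\cite[\S2.3]{GR}, closed subsets of $[T]$ are represented by subtrees of $T$. Consider the following statements for a fixed exponent $s$.

\begin{itemize}[leftmargin=5em,itemsep=.5em]
\item[($\BES_s$)] If $T$ is a binary tree and $0<c\le\Hs(T)$, then $T$ has a subtree $R$ with $\Hs(R)=c$.
\item[($\FIN_s$)] If $T$ is a pruned binary tree with $\Hs(T)=\infty$, then $T$ has a subtree $R$ with $0<\Hs(R)<\infty$.
\end{itemize}

Clearly $\BES_s$ implies $\FIN_s$. To reverse $\FIN_s$, we build a homogeneous tree whose branching exceeds the critical rate by an amount that follows a given injection $f$. An efficient cover of a subtree then reveals how small the later values of $f$ can be.

\begin{proposition}[$\RCA_0$]\label{prop:fin}
For $0<s<1$, $\FIN_s$ implies $\ACA_0$.
\end{proposition}

\begin{proof}
Let $f:\N\to\N$ be injective. After a shift we may assume that $f(0)=0$. Bounded $\Sigma^0_1$ comprehension and $\Sigma^0_1$ bounding show that $f(t)\to\infty$. For $k\le t$, put $m(k,t)=\min\{f(i):k\le i\le t\}$.

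\step{1} Define a pruned tree $T$ of infinite measure.

\smallskip
Let $n_0=b_0=0$. Given $n_t$ and $b_t$, search for integers $n_{t+1}>n_t$ and $b_{t+1}$ such that
\[
0\le b_{t+1}-b_t\le n_{t+1}-n_t\qquad\text{and}\qquad|b_{t+1}-sn_{t+1}-f(t+1)|<1.
\]
They exist because $0<s<1$. Let $\Gamma$ consist of the first $b_{t+1}-b_t$ elements of each interval $[n_t,n_{t+1})$. Let $T$ be the pruned tree of binary strings that vanish off $\Gamma$.

Put $b(n)=|\Gamma\cap[0,n)|$ and $e(n)=b(n)-sn$. Then $|e(n_t)-f(t)|<1$. On $[n_t,n_{t+1}]$ the function $e$ first increases and then decreases. Hence $e(n)>m(k,t)-1$ for $n_k\le n\le n_t$.

A string $\sigma\in T$ has $2^{b(L)-b(|\sigma|)}=2^{b(L)}2^{-s|\sigma|}2^{-e(|\sigma|)}$ extensions in $T_L$. So if the strings in $V$ have lengths in $[n_k,n_t]$, and none is longer than $L$, then
\begin{equation}\label{eq:count}
|\{\tau\in T_L:\tau\text{ extends a member of }V\}|\le2^{b(L)}\,w(V)\,2^{1-m(k,t)}.
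\end{equation}
In particular, $h_{n_k,L}(T)\ge2^{m(k,t)-1}$ whenever $n_k\le L\le n_t$. Since $f(t)\to\infty$, we get $\Hs(T)=\infty$.

\step{2} Compute the range of $f$ from a subtree $R$ with $0<\Hs(R)<\infty$.

\smallskip
Fix $n$ and a rational $\gamma$ witnessing $\Hs(R)>0$, and a rational $M$ witnessing $\Hs(R)<\infty$. Given $k\ge n$, search for $L\ge n_k$ and a set $V$ of strings with lengths in $[n_k,L]$ that covers $R_L$ and has $w(V)<M$. Choose $t(k)\ge k$ with $n_{t(k)}\ge L$.

For $t\ge t(k)$ the set $V$ also covers $R_{n_t}$. Since $R_{n_t}$ covers itself, \eqref{eq:count} gives
\[
\gamma\le|R_{n_t}|\,2^{-sn_t}\le2^{e(n_t)}M\,2^{1-m(k,t(k))}<M\,2^{f(t)+2-m(k,t(k))}.
\]
Fix a natural number $K\ge2+\log_2(M/\gamma)$ and put $\varphi(k)=m(k,t(k))-K$. Then $f(t)\ge\varphi(k)$ for all $t\ge k$. For $t\ge t(k)$ this is the displayed inequality, and for $k\le t\le t(k)$ it is immediate. Also $\varphi(k)\to\infty$.

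Given $v$, search for $k\ge n$ with $\varphi(k)>v$. Then $v$ is in the range of $f$ if and only if $v=f(t)$ for some $t<k$. So the range exists, and (F1) applies.
\end{proof}

For $s=1$ the measure is finite, and $\FIN_1$ is vacuous. The strength of $\BES_1$ comes from prescribing the value of the measure. Note that for $s=1$ the quantity $h_{n,L}(T)$ is the density $2^{-L}|T_L|$, whatever $n$ is.

\begin{proposition}[$\RCA_0$]\label{prop:one}
Suppose that for every pruned binary tree $T$ with $\mathcal H^1(T)\ge1/2$ there is a tree $R$ with $[R]\subseteq[T]$ and $\mathcal H^1(R)=1/2$. Then $\ACA_0$ holds.
\end{proposition}

\begin{proof}
Let $f$ be injective. Divide $\N$ into consecutive intervals $I_t=[\ell_t,\ell_{t+1})$ of length $f(t)+2$. Let $T$ consist of the strings that do not vanish identically on any $I_t$ contained in their domain. This tree is pruned, and its densities are at least $1-\sum_t2^{-f(t)-2}\ge1/2$. Take $R$ as in the hypothesis. Its densities $d_L$ decrease to $1/2$.

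We first arrange that $R\subseteq T$. Let $d_L(\sigma)$ be $2^{-L}$ times the number of extensions of $\sigma$ in $R_L$. For $|\sigma|\le L\le L'$ we have $0\le d_L(\sigma)-d_{L'}(\sigma)\le d_L-1/2$. So the limits $\mu(\sigma)=\lim_Ld_L(\sigma)$ exist uniformly, and they are additive. If $\mu(\sigma)>0$, then repeatedly searching for a successor of positive measure produces a path through $R$ extending $\sigma$, whence $\sigma\in T$. Thus $\mu$ vanishes off $R\cap T$, and the density of $R\cap T$ at level $L$ lies between $1/2$ and $d_L$. We may therefore replace $R$ by $R\cap T$.

Now $d_{\ell_{t+1}}\le(1-2^{-f(t)-2})d_{\ell_t}$ for all $t$. Given $v$, search for $k$ with $(1-2^{-v-2})d_{\ell_k}<1/2$. If $f(t)=v$ for some $t\ge k$, then $d_{\ell_{t+1}}<1/2$, which is impossible. So the range of $f$ exists.
\end{proof}

Theorem~\ref{thm:compact} and the last two propositions give the following.

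\begin{theorem}\label{thm:equiv}
Over $\RCA_0$, the system $\ACA_0$ is equivalent to $\BES_s$ for each $0<s\le1$, and to $\FIN_s$ for each $0<s<1$.
\end{theorem}

Proposition~\ref{prop:one} assumes only inclusion of the sets of paths. So the principle $\BES$ of~\cite{GR}, which quantifies over $s$, implies $\ACA_0$ under either reading of ``subset''. The same proposition applies to the principles $\mathsf{Reg}$-S, $\mathsf{Reg}$-SP, $\mathsf{Reg}$-P and $\mathsf{Reg}$-PS of~\cite[\S4.1]{GR}. These assert the existence of a subset of prescribed measure, with each of the two trees either arbitrary or pruned, and they are proved there in $\ACA_0$. For $s=1$ all four are therefore equivalent to $\ACA_0$.

We conclude this section with the computability theoretic form of the reversal.

\begin{corollary}\label{cor:degree}
For each computable $0<s<1$ there is a computable pruned binary tree $T$ with $\Hs([T])=\infty$ such that every code for a closed $E\subseteq[T]$ with $0<\Hs(E)<\infty$ computes $\emptyset'$. For each computable $0<s<D$ there is an effectively closed subset of $[0,1]^D$ with the same properties.
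\end{corollary}

\begin{proof}
Apply the proof of Proposition~\ref{prop:fin} to a computable enumeration of $\emptyset'$. A code for $E$ computes a subtree $R\subseteq T$ with $[R]=E$, and Step~2 is a computation from $R$ and finitely many numbers.

For the second claim, choose a rational $t$ with $s<t<D$. Consider the self-similar set generated by the $2^D$ corner cubes of $[0,1]^D$ of side $2^{-D/t}<1/2$. Reading bits in blocks of $D$ gives a computable map $\iota$ from Cantor space onto this set, with $|\iota(x)-\iota(y)|$ comparable to $d(x,y)^{1/t}$. Hence $\Hs(\iota(Y))$ is comparable to $\mathcal H^{s/t}(Y)$ for all $Y$. Take the image under $\iota$ of the example for the exponent $s/t$. A code for a closed subset of this image computes a code for its preimage.
\end{proof}

\section{Besicovitch's Theorem for Analytic Sets}

\subsection{An Arithmetical Increasing Sets Lemma}

The classical passage from compact to analytic sets rests on the continuity of the Hausdorff $\delta$-measures along increasing unions. For transfinite recursion we need an explicit operation on covers. As in Davies' proof~\cite{Dav70}, we order each cover by size and treat large and small sets separately. The difficulty is that in a noncompact space the $i$-th sets of the covers need not converge.

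\begin{proposition}\label{prop:isl}
There is an arithmetical formula for which $\ACA_0$ proves the following. Let $\delta,c,\eps>0$, and let $\langle\cU_n\rangle_{n\in\N}$ be a sequence of families of patches, each of mesh at most $\delta$ and weight at most $c$. Then the formula defines from these data a family $\cV$ of mesh at most $\delta+\eps$ and weight at most $c+\eps$, which covers every point that is covered by $\cU_n$ for all but finitely many $n$.
\end{proposition}

\begin{proof}
Put $\eta=\eps/5$. We build $\cV$ in stages. Every choice below is either the least number with an arithmetical property or an application of the Bolzano--Weierstrass Theorem, so a single arithmetical formula describes the result.

\step{1} Pass to finite families with limiting sizes.

\smallskip
Move a tail of $\cU_n$ of weight at most $\eta2^{-n-1}$ into $\cV$. At a total cost of $\eta$, we may thus assume that each $\cU_n$ is finite. List it as $U_{n,0},U_{n,1},\dots$ in order of decreasing size, padded with empty patches. The sizes $r_{n,i}$ satisfy $r_{n,i}^s\le c/(i+1)$.

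Pass to a subsequence along which $r_{n,i}$ converges to some $r_i$ for each $i$, and along which the truth value of ``$B$ meets $U_{n,i}$'' is eventually constant for each $i$ and each basic ball $B$. Say that $B$ \emph{sticks to} $i$ if this statement is eventually true. We have $\sum_ir_i^s\le c$. Choose rationals $\rho_i\in(r_i,r_i+2^{-i})$. Then $\sum_i\rho_i^s$ converges, so we can choose $J$ with
\[
\sum_{i\ge J}(4\rho_i)^s\le\min\{\eta,\delta^s\}.
\]

\step{2} Deal with the indices $i<J$.

\smallskip
Choose a rational $q>0$ with $4q\le\eps$ and $\sum_{i<J}(r_i+4q)^s\le\sum_{i<J}r_i^s+\eta$. For $i<J$ let $S_i=\{a:B(a,q)\text{ sticks to }i\}$, and put the patch $(S_i,q)$ into $\cV$. Since $\diam S_i\le r_i+2q$, its size is at most $r_i+4q$. If $x\in U_{n,i}$ for infinitely many $n$, then every special point $a$ with $d(a,x)<q$ belongs to $S_i$, so this patch contains $x$.

\step{3} Show that the points still uncovered escape to large indices.

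\smallskip
Call $i\ge J$ \emph{anchored} if some ball $B(a,\rho_i)$ sticks to $i$. In that case put $B(a,2\rho_i)$ into $\cV$, for the least such $a$. This patch has size $4\rho_i\le\delta$ and contains $U_{n,i}$ for all large $n$. The total cost of these patches is at most $\eta$.

If $i\ge J$ is not anchored, then any given patch of size less than $\rho_i$ lies in some $B(a,\rho_i)$, and hence misses $U_{n,i}$ for all large $n$. Since the families are finite, we can choose $n_0<n_1<\cdots$ so that the following hold whenever $J\le i\le t$:
\begin{enumerate}[(a)]
\item $r_{n_t,i}<\rho_i$;
\item if $i$ is anchored, then $U_{n_t,i}$ lies in the ball just put into $\cV$ for $i$;
\item if $i$ is not anchored and $t>0$, then $U_{n_t,i}$ misses every member of $\cU_{n_{t-1}}$ of size less than $\rho_i$.
\end{enumerate}

Let $x$ be covered by almost all $\cU_n$, but by none of the patches put into $\cV$ so far. By Step~2 there is a $t_0$ such that, for $t\ge t_0$, the least index $i(t)$ with $x\in U_{n_t,i(t)}$ exists and is at least $J$. We claim that
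\[
i(t)>\min\{i(t-1),t-1\}\qquad\text{for all }t>t_0.
\]
Suppose not, and write $i=i(t)$. By (b), $i$ is not anchored. By (a) at stage $t-1$, the patch $U_{n_{t-1},i(t-1)}$ has size at most $r_{n_{t-1},i}<\rho_i$. By (c) it misses $U_{n_t,i}$, although both contain $x$. This proves the claim.

By induction, $i(t)\ge t-t_0$. So for all large $t$ the point $x$ is covered by the finite family $\cU'_t=\{U_{n_t,i}:i\ge t/2\}$.

\step{4} Cover these points by Lemma~\ref{lem:compact-union}.

\smallskip
The mesh of $\cU_t'$ tends to $0$. For large $t$ its weight is at most
\[
b=c-\sum_{i<J}r_i^s+\eta.
\]
For a patch $U=(S,q')$ let $\overline U=\{x:d(x,S)\le q'\}$, and define
\[
K_j=\bigcap_{t\ge j}\ \bigcup_{U\in\cU'_t}\overline U.
\]
These closed sets increase with $j$, and their union contains all the points $x$ from Step~3. Choosing one special point from each nonempty member of $\cU'_t$, for large $t$, gives arbitrarily fine finite nets for $K_j$. So the sets $K_j$ are compact, uniformly in $j$, by Lemma~\ref{lem:codes}. Slight enlargements of the patches in $\cU'_t$ cover $K_j$, so $\Hs(K_j)\le b$. Add to $\cV$ the $\delta$-cover of $\bigcup_jK_j$ of weight at most $b+\eta$ given by Lemma~\ref{lem:compact-union}.

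The total weight of $\cV$ is at most $\eta+(\sum_{i<J}r_i^s+\eta)+\eta+(b+\eta)=c+\eps$.
\end{proof}

\subsection{\texorpdfstring{The Proof in $\ATR_0$}{The Proof in ATR0}}

We follow the usual capacitability argument, in which one bounds the witnesses one coordinate at a time (compare~\cite[\S2]{KR}). If no choice of bounds succeeds, we assemble a cover by recursion on the tree of attempts.

\begin{theorem}\label{thm:analytic}
The following is provable in $\ATR_0$. If $A$ is an analytic subset of a complete separable metric space, $s>0$, and $\Hs(A)>c>0$, then there is a compact $E\subseteq A$ with $\Hs(E)=c$.
\end{theorem}

\begin{proof}
Let $T$ be the tree coding $A$, with pairs coded as numbers. Fix $\delta>0$ and $c<c_1<c_2$ such that $A$ has no $\delta$-cover of weight less than $c_2$.

Let $\tau\in T$ have length $k+1$ and last special point $a$. Say that $\tau$ is \emph{inside} the finite patch $(S,q)$ if $d(a,S)+3\cdot4^{-k}<q$. This property passes to extensions of $\tau$ in $T$, because $2\cdot4^{-k}+3\cdot4^{-k-1}<3\cdot4^{-k}$. For $y\in[T]$, the point $x_y$ belongs to a finite patch if and only if some initial segment of $y$ is inside it.

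Call a nonempty string $\sigma\in\N^{<\N}$ \emph{small} if there is a finite family of finite patches, of mesh at most $\delta/2$ and weight less than $c_1$, such that every $\tau\in T$ with $|\tau|=|\sigma|$ and $\tau\le\sigma$ is inside one of them. Let $R$ be the tree of strings with no small initial segment. It exists by arithmetical comprehension.

Suppose first that $R$ has a path $g$. By K\"onig's Lemma,
\[
A_g=\{x_y:y\in[T],\ y\le g\}
\]
is a compact set, whose tree consists of the first coordinates of the strings $\tau\in T$ with $\tau\le g$. If $A_g$ had a finite $\delta/2$-cover by finite patches of weight less than $c_1$, then K\"onig's Lemma would make some initial segment of $g$ small. Hence $\Hs(A_g)\ge c_1>c$, and Theorem~\ref{thm:compact} provides $E\subseteq A_g\subseteq A$.

It remains to show that $R$ must have a path. If it has none, its Kleene--Brouwer ordering is a well-ordering. If $\sigma\in R$ and $\sigma^\frown n\notin R$, then $\sigma^\frown n$ is small; for all $k$, let $\cV_{\sigma^\frown n,k}$ be the least family witnessing this. For $\sigma\in R$, use arithmetical transfinite recursion to define $\cV_{\sigma,k}$, for all $k$ at once, as the result of applying Proposition~\ref{prop:isl} to the sequence
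\[
\langle\cV_{\sigma^\frown n,k+1}\rangle_{n\in\N},
\]
with mesh bound $\delta/2+2^{-k-1}$, weight bound $c_1+2^{-k-1}$, and $\eps=2^{-k-1}$. By arithmetical transfinite induction, $\cV_{\sigma,k}$ has mesh at most $\delta/2+2^{-k}$ and weight at most $c_1+2^{-k}$.

Fix $y\in[T]$. We claim that if $y\rest|\sigma|\le\sigma$, then $\cV_{\sigma,k}$ covers $x_y$ for all $k$. This statement is arithmetical in $y$ and the hierarchy just defined, so we may prove it by transfinite induction. For small $\sigma$ it holds by definition. For $\sigma\in R$, we have $y\rest(|\sigma|+1)\le\sigma^\frown n$ for all $n\ge y(|\sigma|)$. So $x_y$ is covered by $\cV_{\sigma^\frown n,k+1}$ for almost all $n$, and hence by $\cV_{\sigma,k}$.

Thus $\cV_{\langle\rangle,k}$ covers $A$. For large $k$ it is a $\delta$-cover of weight less than $c_2$, a contradiction.
\end{proof}

\subsection{The Reversal}

We use Theorem~\ref{thm:analytic} contrapositively: a set whose compact subsets are all null must have small covers. From one such cover we extract a bound on the paths through a sequence of trees. The method of extraction comes from the proofs that additivity of measure yields dominating reals~\cite{Mil,Bar}. The interleaving of coordinates is the join used in~\cite{KR}.

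\begin{theorem}\label{thm:atr-rev}
Let $0<s<1$. Over $\ACA_0$, each of the following is equivalent to $\ATR_0$.
\begin{enumerate}[(i)]
\item Every $G_\delta$ set $A\subseteq\Cant$ with $\Hs(A)>0$ has a compact subset of positive measure.
\item Every closed set $A\subseteq\Baire$ with $\Hs(A)>0$ has a compact subset of positive measure.
\end{enumerate}
\end{theorem}

\begin{proof}
Both statements follow from Theorem~\ref{thm:analytic}. For the converse we verify (F3). Let $T_n\subseteq\N^{<\N}$ be trees with at most one path each.

Fix pairwise disjoint finite sets $I_{k,j}\subseteq\N$ with $|I_{k,j}|=k+1$. For $y\in\Baire$, let
\[
M(y)=\{z\in\Cant:z\text{ vanishes on }I_{k,y(k)}\text{ for infinitely many }k\}.
\]
Let $\Gamma=\{i:\lfloor s(i+1)\rfloor>\lfloor si\rfloor\}$. This set is infinite and coinfinite, it omits $0$, and it has $b(m)=\lfloor sm\rfloor$ elements below $m$. Write $u\oplus z$ for the sequence whose entries on $\Gamma$ are those of $z$ and whose entries off $\Gamma$ are those of $u$.

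\step{1} Define a set $A$ whose compact subsets are all null.

\smallskip
For (i), let $A_n$ consist of all $u\oplus z$ such that, for some $y\in[T_n]$,
\[
u=0^n1\,0^{y(0)}1\,0^{y(1)}1\cdots\qquad\text{and}\qquad z\in M(y).
\]
The set $A=\bigcup_nA_n$ is $G_\delta$. Suppose that the path $y$ through $T_n$ is given. Then $u$ is determined. For large $m$, the points of $A_n$ with $z$ vanishing on $I_{k,y(k)}$ are covered by $2^{b(m)-k-1}$ cylinders of length $m$, of total weight at most $2^{-k-1}$. Summing over $k\ge k_0$, for arbitrary $k_0$, shows that $A_n$ is null.

For (ii), we also record in $u$ where $z$ vanishes. Given $y$ and $k_0<k_1<\cdots$, define even numbers $e_0<e_1<\cdots$ as follows. Let $e_0=2$. Let $e_{i+1}$ be the least even number above $e_i$ such that, in $u\oplus z$, the entry $u(e_{i+1})$ comes after all entries $z(l)$ with $l\in I_{k_i,y(k_i)}$. Let $A_n$ consist of all $u\oplus z$ with $z\in\Cant$ such that, for some $y\in[T_n]$ and some $k_0<k_1<\cdots$:
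\begin{itemize}
\item $u(0)=n$, and $u(2j+1)=y(j)$ for all $j$;
\item $u(e_i)=k_i$ for all $i$, and $u(e)=0$ for all other even $e>0$;
\item $z$ vanishes on $I_{k_i,y(k_i)}$ for all $i$.
\end{itemize}
From any sequence one can read off $n$, $y$, $e_0,k_0,e_1,k_1,\dots$ in turn, and any violation shows up in a finite initial segment. So $A=\bigcup_nA_n$ is closed.

Again $A_n$ is null once its path $y$ is given. Indeed, fix $k_0<\dots<k_i$, and let $m>i$ be the position of $u(e_{i+1})$. Below $m$ the entries of $u$ are determined, and $z$ vanishes on $i+1$ given disjoint sets. The corresponding cylinders of length $m$ have total weight at most $\prod_{j\le i}2^{-k_j-1}$. The sum of these products over all $k_0<\dots<k_i$ is at most $1/(i+1)!$, since $\sum_k2^{-k-1}=1$.

In both cases the sets $A_n$ lie in pairwise disjoint clopen sets. A compact $E\subseteq A$ therefore meets only finitely many of them. Arithmetically in $E$, we can choose a point in each nonempty $E\cap A_n$ and read off the path through $T_n$. So $E$ is null.

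\step{2} Find an open set of small Lebesgue measure containing each $M(y)$.

\smallskip
By (i) or (ii), $A$ is null. Cover it by a set $V$ of cylinders with $\sum_{\sigma\in V}2^{-s|\sigma|}<1/4$. Restrict each $\sigma\in V$ to its entries on $\Gamma$, and let $O\subseteq\Cant$ be the open set generated by the resulting binary strings. Its Lebesgue measure satisfies
\[
\lambda(O)\le\sum_{\sigma\in V}2^{-b(|\sigma|)}\le2\sum_{\sigma\in V}2^{-s|\sigma|}<1/2.
\]
If $y\in[T_n]$ and $z\in M(y)$, then $u\oplus z\in A$ for some $u$. Hence $M(y)\subseteq O$.

\step{3} Bound the paths.

\smallskip
Let $R=\{\sigma:\lambda([\sigma]\setminus O)>0\}$. This is a nonempty pruned tree, and $[R]\cap O=\emptyset$. For $\sigma\in R$, call $j$ \emph{bad for} $(\sigma,k)$ if no extension of $\sigma$ in $R$ is defined and zero on all of $I_{k,j}$. If there are $m$ distinct bad numbers $j$, then the disjointness of the sets $I_{k,j}$ gives
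\[
\lambda([\sigma]\setminus O)\le(1-2^{-k-1})^m.
\]
So only finitely many $j$ are bad for $(\sigma,k)$. By arithmetical comprehension there is a function $g$ such that $g(k)$ bounds every $j$ that is bad for $(\sigma,k)$ for some $\sigma\in R$ with $|\sigma|\le k$.

Let $y\in[T_n]$, and suppose that $y(k)>g(k)$ for infinitely many $k$. Given $\sigma\in R$, we can then choose an arbitrarily large $k\ge|\sigma|$ with $y(k)>g(k)$, and extend $\sigma$ properly within $R$ so that it vanishes on $I_{k,y(k)}$. Iterating gives a point of $[R]\cap M(y)$, which contradicts $M(y)\subseteq O$. Hence $y\le g+m$ for some constant $m$.

By K\"onig's Lemma, $T_n$ therefore has a path if and only if the tree $\{\tau\in T_n:\tau\le g+m\}$ is infinite for some $m$. This condition is arithmetical, so $\{n:T_n\text{ has a path}\}$ exists.
\end{proof}

We have treated only the gauge functions $t\mapsto t^s$. Howroyd's theorem also covers general doubling gauges, and it would be interesting to know for which individual gauges the two reversals persist.

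\end{document}
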